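# Minimal Simple 2-Fusion Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that a saturated 2-fusion system with trivial 2-core, all of whose 2-local subsystems are solvable, contains the 2-fusion system of $\mathrm{Alt}(6)$. It follows that this is the only minimal non-solvable 2-fusion system, and that a saturated 2-fusion system is solvable exactly when it does not involve it. The proof uses the amalgam method and does not depend on the classification of the finite simple groups.

## 1. Introduction

By Thompson's determination of the minimal simple groups [Tho68], the solvability of a finite group can be tested against a known list of sections. Aschbacher [Asc11] calls a saturated fusion system *solvable* if each composition factor is the fusion system of a group of prime order, and one may ask for the corresponding list for fusion systems. In this paper we find that list at the prime 2. Its only member is $\mathcal D$, the 2-fusion system of $\mathrm{Alt}(6)$, supported on $\mathrm{Dih}(8)$.

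The problem was set up by Henke [Hen11]. She calls $\mathcal F$ *minimal* if $O_p(\mathcal F)=1$ and $N_{\mathcal F}(X)$ is solvable for every fully normalized $X\neq1$. Every non-solvable fusion system has a minimal section. For $p=2$, Henke classified the minimal systems with a unique maximal parabolic subsystem. This leaves the case of several maximal parabolics, which includes the rank 2 groups of Lie type in characteristic 2. Our theorem needs no assumption on the parabolics.

**Main Theorem.** *Let $\mathcal F$ be a saturated fusion system on a non-trivial 2-group. Assume that $O_2(\mathcal F)=1$ and that $N_{\mathcal F}(X)$ is solvable for every non-trivial fully normalized subgroup $X$. Then $\mathcal F$ has a subsystem isomorphic to $\mathcal D$.*

We do not list all systems which are minimal in Henke's sense. The Main Theorem does, however, determine the minimal non-solvable systems.

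**Corollary A.** *Suppose that $\mathcal F$ is a non-solvable saturated 2-fusion system whose proper saturated subsystems and proper quotients are all solvable. Then $\mathcal F\cong\mathcal D$. In particular, $\mathcal D$ is the only non-solvable simple 2-fusion system whose proper saturated subsystems are all solvable.*

Say that $\mathcal F$ *involves* $\mathcal D$ if $N_{\mathcal F}(Q)/Q$ has a subsystem isomorphic to $\mathcal D$ for some fully normalized subgroup $Q$, possibly trivial.

**Corollary B.** *A saturated 2-fusion system is solvable if and only if it does not involve $\mathcal D$. In particular, every exotic 2-fusion system involves $\mathcal D$.*

Earlier sufficient conditions for solvability exclude $\mathrm{Sym}(3)$ or $\mathrm{Sym}(4)$ from the local groups: see Aschbacher [Asc13], and Onofrei and Stancu [OS09], who build on Stellmacher [Ste96]. These conditions are not necessary, as the system of $\mathrm{Sym}(4)$ shows. Aschbacher [Asc16] has classified the 2-fusion systems whose local subsystems are solvable in Puig's more restrictive sense, where every automizer is a solvable group. For finite groups, the corresponding amalgams were treated by Stellmacher [Ste97]. In our setting, automizers may have any number of composition factors $\mathrm{SL}_2(2^n)$, $\mathrm{Sz}(2^n)$ or $\mathrm{PSU}_3(2^n)$, among others.

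The proof uses the amalgam method of Goldschmidt [Gol80] and Delgado and Stellmacher [DS85]. As in van Beek [vB22], we apply it to an amalgam of models by way of Robinson's theorem; see also [AOV13] and [Hen11]. We neither bound the critical distance nor identify the amalgam. Instead, in each case we extract a copy of $\mathcal D$ from a critical pair. The division into symmetric, tall and short configurations for a normal elementary abelian subgroup $Y$, and the use of the group $\langle Y,Y^h\rangle$, come from Meierfrankenfeld, Stellmacher and Stroth [MSS16]. The only simple groups which we meet are those in Goldschmidt's theorem on strongly closed abelian subgroups [Gol74].

In Section 2 we collect results on groups and modules. In Section 3 we give criteria for finding $\mathcal D$ and treat the symmetric configuration. In Section 4 we choose $Y$ and deal with pushing up, and Section 5 treats the tall configuration. The amalgam for the short configuration is set up in Section 6 and analyzed in Sections 7 and 8.

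Our notation follows [KS04] for groups and [AKO11] for fusion systems. Maps act on the right. Modules are finite $\mathrm{GF}(2)$-modules, written multiplicatively.

## 2. Group Theory Preliminaries

A group $A$ is *quadratic* on $X$ if $[X,A,A]=1$. An elementary abelian 2-group $A\ne1$ acting faithfully on $X$ is an *offender* if $|X/C_X(A)|\le|A|$. We often use the Baer–Suzuki theorem: an involution of $H$ outside $O_2(H)$ inverts an element of odd prime order. The three subgroup lemma gives the following.

**(Q)** If $A$ is quadratic on $X$ and normalizes a group $L=[L,A]$ acting on $X$, then $C_A(L)$ centralizes $[X,L]$.

**Definition 2.1.** A *$\mathcal G$-group* is a finite group whose 2-fusion system is solvable.

Sections of $\mathcal G$-groups are $\mathcal G$-groups by Theorem 3.1 below. A non-abelian simple $\mathcal G$-group has a non-trivial strongly closed abelian 2-subgroup. By [Gol74] and [Bom80], it is one of the following:

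- a *Bender group* $\mathrm{SL}_2(q)$, $\mathrm{Sz}(q)$ or $\mathrm{PSU}_3(q)$, with $q=2^n\ge4$;
- $\mathrm{PSL}_2(r)$, with $5<r\equiv\pm3\pmod 8$;
- $\mathrm J_1$ or a simple Ree group ${}^2\mathrm G_2(3^{2n+1})$.

We refer to [GLS98] for their automorphisms and centralizers. We need four facts about modules for Bender groups. The first two follow from Steinberg's tensor product theorem.

**(M1)** A non-trivial irreducible module for $\mathrm{SL}_2(q)$ has order at least $q^2$, and one for $\mathrm{Sz}(q)$ has order at least $q^4$. Involutions act freely on these modules.

**(M2)** If a non-trivial irreducible $\mathrm{SL}_2(q)$-module is not natural, then quadratic 2-subgroups have order at most $\sqrt q$. Indeed, two distinct twists $\sigma,\tau$ occur in the tensor product. Unipotent elements with parameters $\lambda,\mu\ne0$ then generate a quadratic group only if $(\lambda/\mu)^\sigma=(\lambda/\mu)^\tau$.

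**(M3)** If $X$ is a faithful module for $\mathrm{(P)SU}_3(q)$ with a quadratic four-group $A$, then $|X/C_X(a)|\ge q^2$ for $a\in A^\#$. See [DS85, (5.9), (5.10)], as recorded in [vB22, Section 2].

**(M4)** Suppose that $K\cong\mathrm{SL}_2(q)$, $X=[X,K]$ and $X/C_X(K)$ is natural. Then $X$ is a quotient of the 3-dimensional orthogonal module. That module has a basis $e,f,r$ such that the elements of a Sylow 2-subgroup fix $e$ and $r$ and send $f$ to $f+\lambda^2e+\lambda r$. Hence $C_X(K)\le[X,A]$ for each 2-subgroup $A\le K$ with $|A|\ge4$. Also, the groups $[C_X(T),N_K(T)]$, for $T\in\mathrm{Syl}_2(K)$, contain $q^2-1$ non-trivial elements in total, none of them in $C_X(K)$. So any 2-group acting on $X$ and normalizing $K$ fixes an element outside $C_X(K)$.

The next lemma is a variant of Thompson's dihedral lemma.

**Lemma 2.2.** *Suppose that an elementary abelian 2-group $A$ acts on a $\mathcal G$-group $F$ with $O_2(F)=1$, and let $y\in A$ with $[F,y]\neq1$. Call an $A$-invariant subgroup $F_0\le F$ $y$-active if $O_2(F_0)=1\neq[F_0,y]$. Assume that the centralizers in $A$ of the $y$-active subgroups do not generate $A$. Then there is a $y$-active subgroup $L$ such that either*

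1. *$L$ has odd prime order; or*
2. *$L$ is a component of $F$, $L/Z(L)$ is a Bender group, and $A$ induces on $L$ a group of inner automorphisms of order at least 4.*

*Proof.* If some $y$-active subgroup is centralized by a hyperplane of $A$, then (1) holds by the Baer–Suzuki theorem. So assume that none is. Since $O_{2'}(F)$ is generated by the centralizers of hyperplanes, $y$ centralizes it. As $y$ acts non-trivially on $F^*(F)$, there is a component $K$ with $[K,y]\ne1$. Put $E=\langle K^A\rangle$ and $\bar A=A/C_A(E)$. Then $|\bar A|\ge4$.

Suppose that (2) fails for $K$. We define a proper subgroup $\bar B$ of $\bar A$ and, for each $\bar a\notin\bar B\cup\{\bar y\}$, a $y$-active subgroup $F_a\le C_E(a)$.

- If $A$ does not normalize $K$, let $B=N_A(K)$ and let $F_a$ be the product of the diagonal components of $C_E(a)$.
- If $A$ normalizes $K$ and $K/Z(K)$ is a Bender group, let $B$ consist of the elements inducing inner automorphisms. Let $F_a=C_K(a)$. This is $\mathrm{SL}_2(\sqrt q)$ in the linear case and $\mathrm{SL}_2(q)$ in the unitary case.
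- In the remaining cases let $\bar B=1$. Let $F_a=O_{2'}(C_K(a))$ for $\mathrm{PSL}_2(r)$, and $F_a=C_K(a)'$ for $\mathrm J_1$ and the Ree groups.

In each case $C_{\bar A}(F_a)=\langle\bar a\rangle$, so $F_a$ is $y$-active. If $|\bar A|=4$, then $F_a$ is centralized by a hyperplane. If $|\bar A|\ge8$, then the elements outside $\bar B\cup\{\bar y\}$ generate $\bar A$. Both conclusions contradict our assumptions. ∎

**Definition 2.3.** Let $H$ be a $\mathcal G$-group with $O_2(H)=1$, and let $A\neq1$ be an elementary abelian 2-subgroup. A *rank one subgroup* for $A$ is an $A$-invariant subgroup $L$ of least order subject to $O_2(L)=1\ne[L,A]$.

By Lemma 2.2, $L$ either has odd prime order or is quasisimple, with $A$ acting as a subgroup of the centre of a Sylow 2-subgroup. In a unitary group that centre lies in a subgroup $\mathrm{SL}_2(q)$. So minimality leaves four cases, and we define $q(L)$ accordingly:

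| $L$ | order 3 | prime order $\ge5$ | $\mathrm{SL}_2(q)$ | $\mathrm{Sz}(q)$ |
|---|---|---|---|---|
| $q(L)$ | $2$ | $4$ | $q$ | $q^2$ |

In the first and third cases we say that $L$ has *type $\mathrm{SL}_2$*.

**Lemma 2.4.** *Suppose that $L$ is a rank one subgroup for $A$. Put $A_0=C_A(L)$ and let $a\in A\setminus A_0$. Then the following hold:*

1. *$|A/A_0|\le q(L)$, and equality implies that $L$ has type $\mathrm{SL}_2$;*
2. *there is $h\in L$, independent of $a$, with $L\le\langle a,A^h\rangle\cap\langle A,a^h\rangle$;*
3. *$L$ is generated by elements of odd order inverted by $a$, and these may be taken of order 3 if $L$ has type $\mathrm{SL}_2$;*
4. *if $X$ is an $LA$-module with $[X,L]\ne1$, then $|X|\ge q(L)^2$ and $|[X,a]|\ge q(L)$; and*
5. *if $A$ is quadratic on $X$, then $a$ and $A$ have the same fixed points on $\bar X=[X,L]/C_{[X,L]}(L)$.*

*Proof.* Parts (1)–(4) are clear if $L$ has prime order. Otherwise (1) is immediate and (4) follows from (M1). Let $T$ be the Sylow 2-subgroup of $L$ containing the image $\bar A$ of $A$, and take $h\notin N_L(T)$. Distinct Sylow 2-subgroups of $L$ intersect trivially. So $\langle\bar a,\bar A^h\rangle$ has trivial 2-core, and equals $L$ by minimality. The same applies to $\langle\bar A,\bar a^h\rangle$, and (2) follows.

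The elements in (3) generate a $T$-invariant subgroup which does not lie in $N_L(T)$. Since $N_L(T)$ is the only maximal overgroup of $T$, this subgroup is $L$.

For (5), note that $\bar X=[\bar X,A][\bar X,A^h]$. An element of $[\bar X,A^h]$ fixed by $a$ is fixed by $L$, and so is trivial. Thus $C_{\bar X}(a)=[\bar X,A]=C_{\bar X}(A)$. ∎

For the rest of this section, $H$ is a $\mathcal G$-group with $O_2(H)=1$ and $X$ is a faithful $H$-module.

**Lemma 2.5.** *Suppose that $A\neq1$ is a quadratic elementary abelian 2-subgroup of $H$. Then $|X/C_X(A)|\ge|A|$. Assume that equality holds, let $L$ be a rank one subgroup for $A$, and put $X_1=[X,L]$ and $q=q(L)$. Then $LA$ induces $\mathrm{SL}_2(q)$ on $X_1$, the module $X_1/C_{X_1}(L)$ is natural, and $|A/C_A(L)|=|X_1/C_{X_1}(A)|=q$.*

*Proof.* Put $A_0=C_A(L)$. By (Q), induction and Lemma 2.4,
$$|X/C_X(A)|\ge|X/C_X(A_0)|\,|X_1/C_{X_1}(A)|\ge|A_0|\,q\ge|A|.$$
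If equality holds, then $L$ has type $\mathrm{SL}_2$ and has a single non-central factor in $X_1$. This factor is natural by (M2). The 2-group $C_{LA}(L)$ centralizes it, and so centralizes $X_1$ by the three subgroup lemma. ∎

**Definition 2.6.** A *natural factor* of $H$ on $X$ is a subnormal subgroup $K$ such that either

- $K\cong\mathrm{SL}_2(q)'$, with $q\ge2$, and $[X,K]/C_{[X,K]}(K)$ is a natural $\mathrm{SL}_2(q)$-module; or
- $K\cong\mathrm{Alt}(5)$ and $[X,K]$ is the 4-dimensional summand of the permutation module.

Distinct natural factors $K_1,K_2$ commute and satisfy $[X,K_1,K_2]=1$. If one of them is a component, this follows from Schur's lemma and the three subgroup lemma. Otherwise they generate a 3-subgroup of $\mathrm{GL}_4(2)$, and the claim is clear.

**Theorem 2.7.** *Suppose that $H$ contains an offender on $X$. Then $H$ has a natural factor. If $A$ is a minimal quadratic offender, then $[X,A]\le[X,K]$ for some natural factor $K$. Moreover, $A$ acts faithfully on the non-central factor of $[X,K]$, either as a Sylow 2-subgroup of $\mathrm{SL}_2(q)$ or, in the second case of Definition 2.6, as a transposition.*

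*Proof.* Let $J$ be generated by the best offenders. We apply the FF-module theorem [MS12, Theorems 1 and 2] to the simple groups listed above. It states that $F^*(J)$ is a product of natural factors which are normal in $J$, and that $J$ induces $\mathrm{SL}_2(q)$ or $\mathrm{Sym}(5)$ on each non-central factor.

By Lemma 2.5, $A$ is a best offender, so it acts non-trivially on some such factor $K$. The inequality in the proof of that lemma shows that $C_A(K)$ is trivial or an offender. So it is trivial, and $X=[X,K]C_X(A)$. The minimal offenders on the two kinds of module are as stated. ∎

**Lemma 2.8.** *Suppose that $A$ is quadratic on $X$ and $L$ is a component of $H$ as in Lemma 2.2(2). If $L$ is not a natural factor, then $|[X,L,y]|\ge|A/C_A(L)|^2$ for all $y\in A\setminus C_A(L)$.*

*Proof.* We have $|A/C_A(L)|\le q$, where $L$ is defined over $\mathrm{GF}(q)$. On each non-central $LA$-composition factor, $A$ acts as a quadratic subgroup of $L$. For Suzuki and unitary groups, apply (M1) and (M3). For $\mathrm{SL}_2(q)$, each such factor contributes at least $q$. Either there are two of them, or there is one, which is not natural, and (M2) applies. ∎

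**Lemma 2.9.** *Let $A$ be a 2-subgroup of a finite group $F$ and put $J=\langle A^F\rangle$. If $A\le O_2(O^2(J)A)$, then $A\le O_2(F)$.*

*Proof.* We have $[O^2(J),A]\le O_2(F)$, and so $[O^2(J),J]\le O_2(F)$. Thus $J$ is nilpotent modulo $O_2(F)$. Being generated by 2-elements, it is a 2-group. ∎

## 3. Fusion Systems

We use the following properties of solvability, for which see [Asc11] and [Hen11, Section 2].

**Theorem 3.1.** *Saturated subsystems and quotients of solvable fusion systems are solvable. Solvable fusion systems are constrained. If $Q\trianglelefteq\mathcal F$ and $\mathcal F/Q$ is solvable, then $\mathcal F$ is solvable.*

Until the proof of the Main Theorem is complete, we assume the following.

**Hypothesis 3.2.** $\mathcal F$ is a minimal saturated fusion system on a 2-group $S\neq1$, and no subsystem of $\mathcal F$ is isomorphic to $\mathcal D$.

A *local group* is a finite group $H$ with $C_H(O_2(H))\le O_2(H)$, together with a Sylow 2-subgroup $T$, where $1\neq T\le S$ and $\mathcal F_T(H)\subseteq\mathcal F$. An abelian subgroup which is strongly closed in $\mathcal F_T(H)$ is normal in $H$.

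By the model theorem [AKO11, I.4.9], for each fully normalized $X\neq1$ there is a local group with fusion system $N_{\mathcal F}(X)$, called its *model*. So $\mathrm{Aut}_{\mathcal F}(X)$ is a $\mathcal G$-group for all $X\ne1$. Hence so is $H/O_2(H)$ for every local group $H$.

A *triangle* is a four-group in $S$ with an $\mathcal F$-automorphism of order 3. Suppose that $x,y\in S$ are involutions, $c=[x,y]$, and $\langle x,c\rangle$ and $\langle y,c\rangle$ are triangles. Then $\langle x,y\rangle\cong\mathrm{Dih}(8)$, and the automorphisms of the two triangles generate a copy of $\mathcal D$. We call $(x,y)$ a *$\mathcal D$-pair*. By hypothesis there are no $\mathcal D$-pairs.

**Lemma 3.3.** *Suppose that $X\le S$ is elementary abelian and that an involution $t\in N_S(X)$ inverts an element $e\in\mathrm{Aut}_{\mathcal F}(X)$ of order 3. If $1\ne c\in C_{[X,e]}(t)$, then $\langle c,c^e\rangle$ is a triangle and $[c^e,t]=c$.*

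*Proof.* We have $cc^ec^{e^2}=1$ and $c^{et}=c^{e^2}$. ∎

**Definition 3.4.** Let $X,X'\le S$ be elementary abelian, with $X'$ normalizing $X$. Say that $X'$ has *$\mathrm{SL}_2$-action* on $X$ if there are groups $\mathrm{Aut}_{X'}(X)\le\Sigma\le\mathrm{Aut}_{\mathcal F}(X)$ and $W\le C_X(\Sigma)$ with the following properties, where $\bar\Sigma$ is the group induced on $\tilde X=X/W$:

1. $X'$ acts non-trivially on $\tilde X$, and $\tilde X=[\tilde X,O^2(\bar\Sigma)]$; and
2. either $\bar\Sigma\cong\mathrm{SL}_2(2)$, or $\bar\Sigma\cong\mathrm{SL}_2(q)$ with $q\ge4$ and $\tilde X/C_{\tilde X}(\bar\Sigma)$ natural.

**Lemma 3.5.** *Two elementary abelian subgroups $X,X'\le S$ cannot each have $\mathrm{SL}_2$-action on the other.*

*Proof.* Suppose that they do, and use primes for the objects attached to $X'$. Note that $X_0=[X,X']W$ centralizes $X'$. For $d\in\bar\Sigma$ of order 3, let $X_d$ be the preimage of $[\tilde X,d]$. For a given involution of $\bar\Sigma$, the groups $X_d$ with $d$ inverted by it generate $X$. If $X'$ induces a group of order at least 4 on $\tilde X$, then (M4) gives $X=X_dX_0$ for every $d$.

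Choose $x\in X$ acting non-trivially on $\tilde X'$. If $X'$ induces a group of order 2 on $\tilde X$, choose $x$ in some $X_d$ with $d$ inverted by that group. Next choose $d'$ inverted by $x$, and $y\in X'_{d'}$ acting non-trivially on $\tilde X$. If $X'$ induces a group of order at least 4, choose $d$ inverted by $y$, and multiply $x$ by an element of $X_0$ so that $x\in X_d$. In both cases $x\in X_d$, $y\in X'_{d'}$, $y$ inverts $d$, and $x$ inverts $d'$.

Put $c=[x,y]$. As $y$ acts freely on $X_d/W$ and $x\notin X_0$, we have $c\ne1$. Since $\Sigma$ centralizes $W$, the involution $y$ inverts some $e\in\mathrm{Aut}_{\mathcal F}(X_d)$ of order 3 with $X_d=[X_d,e]\times W$. Then $c\in[X_d,e]$. By Lemma 3.3, $x_1=c^e$ satisfies $[x_1,y]=c$, and $\langle x_1,c\rangle$ is a triangle. Moreover $xx_1\in C_{X_d}(y)\le X_0$.

In the same way we find $y_1\in y[X,X']W'$ such that $\langle y_1,c\rangle$ is a triangle. Then $[x_1,y_1]=c$, so $(x_1,y_1)$ is a $\mathcal D$-pair. ∎

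**Proposition 3.6.** *Suppose that the elementary abelian subgroups $X,X'\le S$ normalize each other. Let $\mathrm{Aut}_{X'}(X)\le\Sigma\le\mathrm{Aut}_{\mathcal F}(X)$ and $\mathrm{Aut}_X(X')\le\Sigma'\le\mathrm{Aut}_{\mathcal F}(X')$, and let $W\le C_X(\Sigma)$. Assume that*
$$W\cap X'=1,\qquad O_2(\Sigma/C_\Sigma(X/W))=1,\qquad O_2(\Sigma')=1.$$
*Then $[X,X']=1$.*

*Proof.* Suppose not. Put $A=X'/C_{X'}(X)$ and $B=X/C_X(X')$. As $[X,X']\cap W=1$, the group $A$ is faithful on $\tilde X=X/W$ and its centralizer has index $|B|$. Likewise $B$ is faithful on $X'$ with centralizer of index $|A|$. Both actions are quadratic, so $|A|=|B|$ by Lemma 2.5.

Let $L$ be a rank one subgroup for $A$, and let $X_1$ be the preimage of $[\tilde X,L]$. By Lemma 2.5, $X_1$ induces on $X'$ a group of order $q(L)$ whose centralizer has index $q(L)$. Let $L'\le\Sigma'$ be a rank one subgroup for this group, and put $X_1'=[X',L']$. Then $[X_1,X_1']\neq1$, and this commutator meets $W$ trivially. By Lemma 2.5 again, $X_1$ and $X_1'$ have $\mathrm{SL}_2$-action on each other. This contradicts Lemma 3.5. ∎

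## 4. Amalgams in Fusion Systems

**Theorem 4.1** (Robinson [Rob07, Theorem 1]). *Let $H_1,H_2$ be local groups with Sylow subgroups $T_1\ge T_2$, and put $G=H_1*_{T_2}H_2$. Then every finite 2-subgroup of $G$ is conjugate into $T_1$, and $\mathcal F_{T_1}(G)=\langle\mathcal F_{T_1}(H_1),\mathcal F_{T_2}(H_2)\rangle\subseteq\mathcal F$.*

So our results on subgroups of $S$ apply to finite 2-subgroups of $G$, after conjugating them into $S$. We let $G$ act on its coset graph $\Gamma$, which is a tree. We write $G_\delta$ for the stabilizer of a vertex $\delta$ and $\Delta(\delta)$ for its set of neighbours.

**Lemma 4.2.** *In the situation of Theorem 4.1, suppose that $Y_1\trianglelefteq H_1$ is an elementary abelian 2-group such that $O_2(H_1/C_{H_1}(Y_1))=1$ and $R_1=C_{T_1}(Y_1)$ is normal in $H_1$ and lies in $T_2$. Assume that either*

1. *$H_2$ has a normal elementary abelian 2-subgroup $Y_2$ with $O_2(H_2/C_{H_2}(Y_2))=1$ and $R_2=C_{T_2}(Y_2)\trianglelefteq H_2$; or*
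2. *$R_1\le O_2(H_2)$.*

*Then $Y_1$ lies in a subgroup of $T_2$ which is normal in both $H_1$ and $H_2$.*

*Proof.* In case (1) mark every vertex of $\Gamma$. In case (2) mark the cosets of $H_1$. Define $Y_\delta$ and $R_\delta$ for marked vertices by conjugation. If $\delta,\delta'$ are consecutive marked vertices on a path, then $R_\delta\le G_{\delta'}$.

We show by induction on the distance that $Y_\alpha\le R_\delta$ for all marked $\alpha,\delta$. The inductive hypothesis gives $Y_\alpha\le G_\delta$ and $Y_\delta\le G_\alpha$. So the two groups normalize each other, and they commute by Proposition 3.6. As $R_\delta$ is the only Sylow 2-subgroup of $C_{G_\delta}(Y_\delta)$, we get $Y_\alpha\le R_\delta$. Thus $\langle Y_1^G\rangle\le R_1$. ∎

For a local group $H$ with Sylow subgroup $T$, set
$$Y_H=\langle\Omega(Z(T))^H\rangle,\qquad H^\circ=N_H(C_T(Y_H)).$$
Then $Y_H$ is elementary abelian and $O_2(H/C_H(Y_H))=1$. By the Frattini argument, $H=C_H(Y_H)H^\circ$.

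**Notation 4.3.** Put $Z=\Omega(Z(S))$. Among the local groups $H$ with Sylow subgroup $S$, choose one with $Y=Y_H$ of maximal order. Put $\mathcal M=N_{\mathcal F}(Y)$. By maximality we may take $H$ to be a model for $\mathcal M$. Set
$$M=H^\circ,\qquad R=C_S(Y),\qquad\Lambda=\mathrm{Aut}_{\mathcal F}(Y)=\mathrm{Aut}_M(Y).$$
Then $O_2(\Lambda)=1$ and $Y=\langle Z^\Lambda\rangle$.

**Lemma 4.4.** *The following hold:*

1. *if $1\ne X\le S$ is normal in $M$, then $N_{\mathcal F}(X)\subseteq\mathcal M$;*
2. *if $H$ is a local group whose Sylow subgroup contains $R$, then $H^\circ$ normalizes $Y$;*
3. *if $H$ is a local group with $R\le O_2(H)$, then $H$ normalizes $Y$; and*
4. *every $\mathcal F$-morphism defined on $R$ maps $R$ to $R$ and $Y$ to $Y$.*

*Proof.* Let $H$ be a model for $N_{\mathcal F}(X)$. Then $\mathcal F_S(M)\subseteq\mathcal F_S(H)$, so $Y\le Y_H$. Equality holds by maximality, which gives (1). Parts (2) and (3) follow from (1) and Lemma 4.2.

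If $E\ge R$ is fully normalized, then (3), applied to a model for $N_{\mathcal F}(E)$, shows that $\mathrm{Aut}_{\mathcal F}(E)$ normalizes $Y$ and $R=C_E(Y)$. So (4) follows from the Alperin–Goldschmidt theorem. ∎

**Proposition 4.5.** *$N_{\mathcal F}(Z)\not\subseteq\mathcal M$.*

*Proof.* As $\mathcal M\neq\mathcal F$, there is a fully normalized $X\neq1$ with $N_{\mathcal F}(X)\not\subseteq\mathcal M$. Choose $X$ with $T=N_S(X)$ of maximal order, and let $H$ be a model for $N_{\mathcal F}(X)$. If $T=S$, then $H^\circ$ normalizes $Y$ by Lemma 4.4. So $C_H(Y_H)S$ does not, and the result follows because this group centralizes $Z$.

Assume that $T<S$. By the Alperin–Goldschmidt theorem, every morphism defined on a subgroup of order greater than $|T|$ lies in $\mathcal M$. Passing to a fully normalized conjugate, we deduce that
$$N_{\mathcal F}(X_1)\subseteq\mathcal M\quad\text{whenever } X_1\neq1\text{ and }|N_S(X_1)|>|T|.\tag{4.1}$$

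Choose $t\in N_S(T)\setminus T$ with $t^2\in T$. Apply Lemma 4.2 to $H^\circ$ and a second copy of $H^\circ$ in which the embedding of $T$ is twisted by $t$. This gives a non-trivial $X_1\le T$ such that $X_1$ and $X_1^t$ are normal in $H^\circ$. Then $X_1X_1^t$ is $t$-invariant, so $\mathcal F_T(H^\circ)\subseteq\mathcal M$ by (4.1). Taking $X_1=\Omega(Z(T))$ in (4.1) gives $\mathcal F_T(C_H(Y_H)T)\subseteq\mathcal M$ as well.

Hence $Y\cap T$ is normal in both $H^\circ$ and $C_H(Y_H)T$, and so in $H$. It contains $Z$ and is $t$-invariant. By (4.1), $\mathcal F_T(H)\subseteq\mathcal M$, a contradiction. ∎

## 5. $Y\not\le O_2(H)$

In this section we show that $Y$ lies in the 2-core of every local group which contains it. The action of $B$ on $Y$ below is of the kind studied in [MS08].

**Proposition 5.1.** *Suppose that $H$ is a local group whose Sylow subgroup contains $Y$. Then $Y\le O_2(H)$.*

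*Proof.* Suppose not, and put $Q=O_2(H)$. Let $L_0\le H/Q$ be a rank one subgroup for $YQ/Q$. Let $h\in H$ map to the element given by Lemma 2.4(2). Set
$$Y_0=C_Y(L_0),\quad B=Y_0^h,\quad D=Y_0\cap B,\quad t=|Y/Y_0|,\quad f=|B/D|.$$
The group $Y_0Q=BQ$ is normalized by $Y$ and $h$, and it normalizes $Y$ and $Y^h$. Hence
$$[Y,B]\le Y_0,\qquad[Y^h,Y_0]\le B,\qquad[Y_0,B]\le D,$$
and $D$ is central in $\langle Y,Y^h\rangle$. Also $f>1$, since otherwise $\langle Y,Y^h\rangle$ centralizes $Q\cap D$ and $Q/(Q\cap D)$.

Let $y\in Y\setminus Y_0$ and $b\in B$ with $[y,b]\in D$. Then $bD$ is fixed by $\langle y,Y^h\rangle$. This group contains an element of $hQ$, so $b\in Y_0$. Arguing symmetrically, we obtain the following.

**(5.1)** For $y\in Y\setminus Y_0$, the map $bD\mapsto[y,b]D$ is an isomorphism $B/D\to Y_0/D$. For $y'\in Y^h\setminus B$, the map $cD\mapsto[c,y']D$ is an isomorphism $Y_0/D\to B/D$.

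In particular, $B/D$ embeds in $\Lambda$. For $b\in B\setminus D$ we have $C_Y(b)\le Y_0$, and we put $\kappa(b)=|C_Y(b)/D|$. Since $[y,b,b']=[y,b',b]$, (5.1) gives
$$\kappa(b)=|C_B([y,b])/D|\ \ (y\in Y\setminus Y_0),\qquad\kappa(b)\ge|[Y,b]D/D|=t,\qquad|[Y,b]|=tf/\kappa(b).$$
Let $L\le\Lambda$ be a rank one subgroup for $B/D$. Put $B_0=C_B(L)$, $k=|B/B_0|$ and $X=[Y,L]$.

*We claim that $X\not\le Y_0$.* Otherwise $B$ is quadratic on $X$. Choose $x\in X$ which is not fixed by $B$ modulo $C_X(L)$, and write $x\in[y,b]D$ using (5.1). Then $b$ centralizes $x$, so $b\in B_0$ by Lemma 2.4(5). By (Q), $b$ centralizes $X$, and so $L$ centralizes $[Y,b]$. But $[x,B]=[y,b,B]\le[Y,b]$, contrary to the choice of $x$.

*We claim that $L$ has type $\mathrm{SL}_2$ and that $\kappa(b)=t$ for $b\in B\setminus B_0$.* If $B_0=D$, this follows from
$$q(L)\le|[Y,b]|=tf/\kappa(b)\le f=k\le q(L).$$

Suppose that $b_0\in B_0\setminus D$. As $X\not\le C_Y(b_0)$, the group $L$ acts non-trivially on $[Y,b_0]$. Now $B$ is quadratic on $[Y,b_0]$. So $B_0$ centralizes $[Y,b_0,L]$, while $B$ does not. Thus $B_0$ centralizes some $[y,b_0]$ with $y\notin Y_0$. Therefore $\kappa(b_0)\ge f/k$, and
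$$q(L)^2\le|[Y,b_0]|\le tk.$$

By Lemma 2.4(3), $b$ inverts some $d\in L$ of odd order with $[Y,d]\not\le Y_0$. The group $[Y,d]$ is the direct product of the centralizers in it of $b$ and of $b^d$, and the first of these lies in $Y_0$. Choose $y\notin Y_0$ in the second. For $b_1\in B_0\setminus D$, the element $[y,b_1]$ is non-trivial and also lies in the second factor, so $b$ does not fix it. Hence $C_B([y,b])\cap B_0=D$ and $\kappa(b)\le k$. Now $t\le\kappa(b)\le k\le q(L)$, so equality holds throughout. This proves the claim.

Fix $b\in B\setminus B_0$. By Lemma 2.4(3), $b$ inverts some $d\in L$ of order 3 with $[Y,d]\not\le Y_0$. As above, choose $y\in C_{[Y,d]}(b^d)\setminus Y_0$, and put $c=[y,b]$. Then $y^b=y^{d^{\pm1}}$, so $\langle y,c\rangle$ is a triangle.

For each $y'\in Y^h\setminus B$ there is a unique coset $c'D$ in $Y_0$ with $[c',y']\in bD$. Since $c'^{\,y'}$ is an involution, $c'$ commutes with $b$. By (5.1), distinct cosets $y'B$ give distinct cosets $c'D$. As $\kappa(b)=t$, every non-trivial coset of $D$ in $C_Y(b)$ arises in this way. So $[c,y']\in bD$ for some $y'$.

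The group $I=\langle b,c\rangle D$ is elementary abelian, and $\langle y,y'\rangle$ centralizes $D$ and induces $\mathrm{Sym}(3)$ on $I/D$. Hence $y$ inverts an $\mathcal F$-automorphism $e$ of $I$ of order 3 with $I=[I,e]\times D$. Now $c\in[I,y]\le[I,e]$. By Lemma 3.3, $(c^e,y)$ is a $\mathcal D$-pair, a contradiction. ∎

**Lemma 5.2.** *Suppose that $Y'$ is an $\mathcal F$-conjugate of $Y$ which normalizes an elementary abelian subgroup $X\le S$. If $1\ne z\in X\cap Y'$, then $\mathrm{Aut}_{Y'}(X)\le O_2(C_{\mathrm{Aut}_{\mathcal F}(X)}(z))$.*

*Proof.* We may assume that $z$ is fully centralized. Let $H$ be a model for $C_{\mathcal F}(z)$. Write $Y'=Y\varphi$ and $z=z_1\varphi$ with $z_1\in Y$. There is a morphism $\psi:C_S(z_1)\to C_S(z)$ with $z_1\psi=z$, and $Y\psi=Y$ by Lemma 4.4(4). Thus $Y\le O_2(H)$ by Proposition 5.1. The morphism $\psi^{-1}\varphi$ fixes $z$, so $Y'\le O_2(H)$. The result follows. ∎

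**Lemma 5.3.** *Suppose that an $\mathcal F$-conjugate $Y'$ of $Y$ and an elementary abelian subgroup $X\le S$ normalize each other. Then $\mathrm{Aut}_{Y'}(X)\le O_2(\mathrm{Aut}_{\mathcal F}(X))$.*

*Proof.* Take a counterexample with $X$ minimal. Let $J$ be the normal closure of $\mathrm{Aut}_{Y'}(X)$ in $\mathrm{Aut}_{\mathcal F}(X)$, and let $X_0$ be a maximal $\mathrm{Aut}_{\mathcal F}(X)$-invariant subgroup of $X$. By minimality, $O^2(J)$ centralizes $X_0$. Lemmas 5.2 and 2.9 then give $Y'\cap X_0=1$. Hence $Y'$, and so $J$, centralizes $X_0$. The group induced by $J$ on the irreducible module $X/X_0$ has trivial 2-core. So $[X,Y']=1$ by Proposition 3.6, a contradiction. ∎

## 6. The Amalgam Method

By Proposition 4.5, we may choose $W\trianglelefteq S$ maximal subject to $Z\le W\le Y$ and $N_{\mathcal F}(W)\not\subseteq\mathcal M$. Then $W<Y$. Let $C$ be a model for $N_{\mathcal F}(W)$. By Propositions 5.1 and 3.6, $\langle Y^C\rangle$ is elementary abelian. The choice of $W$ gives the following.

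**(6.1)** If $W<Y_1\le Y$ and $Y_1\trianglelefteq S$, then $N_C(Y_1)$ normalizes $Y$.

In particular $W=\bigcap_{x\in C}Y^x$. By the Frattini argument and Lemma 4.4(3), $C=N_C(Y)C_C(W)$. So it suffices to let $x$ run over $C_C(W)$ in this intersection.

**Lemma 6.1.** *For each $z\in W^\#$ there is a 2-subgroup $T_z$ of $C_\Lambda(z)$ such that $\langle C_Y(T_z)^{C_\Lambda(z)}\rangle\le W$.*

*Proof.* Choose $\psi:C_S(z)\to S$ with $z\psi$ fully centralized. Then $R\psi=R$ and $Y\psi=Y$. Let $H$ be a model for $C_{\mathcal F}(z\psi)$, with Sylow subgroup $T$. By Lemma 4.4(2), $Y\cap Y_H$ is normal in $H=C_H(Y_H)H^\circ$. It contains $C_Y(T)$.

Hence $Y_z=(Y\cap Y_H)\psi^{-1}$ is invariant under all $\mathcal F$-morphisms which fix $z$. In particular it is normalized by $C_C(W)$, and so lies in $W$. Take $T_z$ to be the conjugate of $\mathrm{Aut}_T(Y)$ by $\psi^{-1}$. ∎

**Definition 6.2.** Let $S\le P\le C$, and let $U\trianglelefteq P$ with $W<U\le\langle Y^P\rangle$. Put $\tilde U=U/W$ and $Q=C_S(W)\cap C_S(\tilde U)$. Let $\bar P$ be the group induced on $\tilde U$ by $C_P(W)$. The pair $(P,U)$ is *admissible* if $P$ does not normalize $Y$, $Q\trianglelefteq P$ and $O_2(\bar P)=1$.

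We construct one such pair. Let $Y_1/W=C_{Y/W}(S)$ and $U_0=\langle Y_1^C\rangle$. As $U_0/W$ is generated by conjugates of $S$-fixed elements, the group induced on it by $C$ has trivial 2-core. The group $K=C_C(W)\cap C_C(U_0/W)$ normalizes $Y_1$, and so normalizes $Y$ by (6.1). Put $P_0=N_C(S\cap K)$. Then $C=KP_0$, so $(P_0,U_0)$ is admissible. Note that $U_0\trianglelefteq C$ and $U_0=\langle Y_1^{P_0}\rangle$.

Now let $(P,U)$ be any admissible pair, and put $G=M*_SP$. Define $Y_\delta$ and $R_\delta$ for cosets $\delta$ of $M$ by conjugation. Similarly define $W_\lambda$, $U_\lambda$ and $Q_\lambda$ for cosets $\lambda$ of $P$. Put $V_\lambda=\langle Y_\delta\mid\delta\in\Delta(\lambda)\rangle$. This is an elementary abelian subgroup of $Q_\lambda$ containing $U_\lambda$.

By Lemma 4.4(1), no non-trivial subgroup of $S$ is normal in $G$. So there is a *critical pair* $(\alpha,\alpha')$, that is, a pair with $Y_\alpha\not\le Q_{\alpha'}$ and with $b=d(\alpha,\alpha')$ minimal. Then $b$ is odd and $b\ge3$. Label the path between them
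$$\alpha,\ \beta,\ \alpha+2,\ \dots,\ \alpha'-1,\ \alpha'.$$
After conjugating, we may assume that $G_\beta=P$ and $G_\beta\cap G_{\alpha+2}=S$. We write $W,U,Q,V$ for the groups at $\beta$, and $W',U',Q',V'$ for those at $\alpha'$. Bars denote images in $\bar P$.

**Lemma 6.3.** *Let $\delta\in\Delta(\alpha')$. The following hold, and remain true when $\beta$ and $\alpha'$ are interchanged:*

1. *$V'\le R_{\alpha+2}$, so $V'$ centralizes $W$, normalizes $V$ and is quadratic on $U$;*
2. *if $1\ne z\in Y_\delta\cap U$, then $\bar Y_\delta\le O_2(C_{\bar P}(\tilde z))$;*
3. *if $W\le X\le U\cap Q'$ and $Y_\delta$ normalizes $X$, then $\mathrm{Aut}_{Y_\delta}(X)\le O_2(\mathrm{Aut}_G(X))$; and*
4. *$U\not\le Q'$ and $W\cap W'=1$.*

*Proof.* Let $\gamma,\gamma'$ be cosets of $M$ at distance less than $b$. By the minimality of $b$, the groups $Y_\gamma$ and $Y_{\gamma'}$ normalize each other. They commute by Proposition 3.6, so $Y_\gamma\le R_{\gamma'}$. This gives (1).

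For (2), let $F$ be the preimage of $C_{\bar P}(\tilde z)$ in $\mathrm{Aut}_{C_P(W)}(U)$. Then $C_F(z)$ is the centralizer of the $F$-invariant group $\langle z\rangle W$, so it is normal in $F$. Now apply Lemma 5.2. In (3), $X\le Q'$ normalizes $Y_\delta$, so Lemma 5.3 applies. These arguments are symmetric in $\beta$ and $\alpha'$.

As $Y_\alpha\not\le Q'$, the symmetric form of (3) with $X=U'$ gives $U'\not\le Q$. Then $V'\not\le Q$, and (3) gives $U\not\le Q'$. Finally, the symmetric form of (2) gives $Y_\alpha\cap W'=1$, and $W\le Y_\alpha$. ∎

From now on we use only Lemma 6.3, so the roles of $\beta$ and $\alpha'$ are symmetric.

## 7. $\bar P_0$ Has a Natural Factor

**Proposition 7.1.** *The group $\bar P_0$ has no natural factor on $U_0/W$. In particular, it contains no offender.*

*Proof.* The second statement follows from the first by Theorem 2.7. Suppose that $K_1,\dots,K_r$ are the natural factors, with $r\ge1$. Let $E\trianglelefteq P_0$ be the preimage of their product in $C_{P_0}(W)$, and let $E_0$ be the kernel of $E$ on $U_0/W$. Recall that $E_0$ normalizes $Y$. Set
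$$U=[U_0,E]W,\quad K=C_{P_0}(W)\cap C_{P_0}(U/W),\quad Q=S\cap K,\quad P=N_{P_0}(Q).$$

*We first show that $(P,U)$ is admissible.* We have $P_0=KP$. As $[E,Q]\le E\cap K=E_0$, the Frattini argument also gives $E=(E\cap P)E_0$. Hence
$$U=\langle[Y_1,E]^P\rangle W\le\langle Y^P\rangle.$$
Suppose that $P$ normalizes $Y$. Then so does $E$, and $W<[Y_1,E]W\le Y\cap U$. Since $K$ normalizes $Y\cap U$, it normalizes $Y$ by (6.1). But then $P_0$ normalizes $Y$, a contradiction. Finally, $O_2(\bar P)$ centralizes each $K_i$. By Schur's lemma and the three subgroup lemma it centralizes each $[\tilde U,K_i]$, and these groups generate $\tilde U$. So $O_2(\bar P)=1$.

Take a critical pair for $(P,U)$, and put $A=\overline{V'}$. Let $U_i$ be the non-central factor of $[\tilde U,K_i]$. Then $A$ acts faithfully and quadratically on $\prod U_i$. Consider an orbit $\Omega$ of $A$ on the indices such that $A$ acts non-trivially on $U_\Omega=\prod_{i\in\Omega}U_i$.

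- If $a\in A$ moves $i\in\Omega$, then $A$ centralizes the diagonal $[U_i,a]$. So $|\Omega|=2$ and $A$ induces a group of order 2 on $U_\Omega$.
- If $\Omega=\{i\}$ and $U_i$ is a natural $\mathrm{SL}_2(q)$-module, then $A$ induces a subgroup of $\mathrm{SL}_2(q)$ or a group of order 2. Indeed, the commutator space of a semilinear involution which is not linear spans $U_i$ over $\mathrm{GF}(q)$.
- If $\Omega=\{i\}$ and $U_i$ is the permutation summand, then $A$ induces a group of order 2 or, up to conjugacy, the group $\langle(1\,2),(3\,4)\rangle$.

We form a family $\mathcal L$ of subgroups as follows. When the induced group has order 2, we take a subgroup of order 3 in $\prod_{i\in\Omega}K_i$ which it inverts. When it is a larger subgroup of $\mathrm{SL}_2(q)$, we take $K_i$. In the remaining case we take both $\langle(1\,2\,5)\rangle$ and $\langle(3\,4\,5)\rangle$.

For $L\in\mathcal L$, we call the preimage $X$ of $[\tilde U,L]$ a *piece* of $U$. The construction and (Q) give the following.

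(a) Each $L\in\mathcal L$ is $A$-invariant and $L=[L,A]$. Any subgroup of $V'$ which is non-trivial on $\tilde X$ has $\mathrm{SL}_2$-action on $X$.

(b) Only the identity of $A$ centralizes $\tilde X$ for every piece $X$.

(c) If $|\mathcal L|>1$, then for each piece $X$, some member of $\mathcal L$ centralizes $[\tilde X,A]$.

By Lemma 6.3(3), no piece of $U$ lies in $Q'$. Define the pieces of $U'$ in the same way, using $V$.

Let $X$ be a piece of $U$. By (b), $X$ acts non-trivially on $\tilde X'$ for some piece $X'$ of $U'$. By (a) and Lemma 3.5, $X'$ centralizes $\tilde X$. So there is a non-trivial element $w\in[X,X']\le W$. This element lies in $Y_\delta$ for every $\delta\in\Delta(\beta)$. By Lemma 6.3(2), the image of $V$ lies in the 2-core of the centralizer of $wW'$. Hence (c) shows that $X'$ is the only piece of $U'$.

As $X'\not\le Q$, it acts non-trivially on $\tilde X_1$ for some piece $X_1$ of $U$. As $X_1\not\le Q'$ and $X'$ is the only piece of $U'$, the group $X_1$ acts non-trivially on $\tilde X'$. This contradicts Lemma 3.5. ∎

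## 8. $\bar P_0$ Has No Natural Factor

For the remainder of the proof we take $(P,U)=(P_0,U_0)$. Put $N=U\cap Q'$ and $N'=U'\cap Q$. Then
$$[N,U']\le W',\qquad[N',U]\le W,\qquad[N,N']\le W\cap W'=1.$$

### 8.1. The structure of $Y$

**Lemma 8.1.** *We have $|U/N|=|U'/N'|=:q$. There are $\delta\in\Delta(\alpha')$ and $y\in(Y_\delta\cap U')\setminus Q$ such that, with $Y'=Y_\delta$,*
$$|[N,y]|=|N/C_N(Y')|=|Y'/C_{Y'}(N)|=q.$$
*Moreover, each element of $U'\setminus N'$ acts on $N$ in the same way as some element of $Y'\setminus C_{Y'}(N)$. The same holds with $\beta$ and $\alpha'$ interchanged.*

*Proof.* Put $m=|U/N|$ and $m'=|U'/N'|$. We assume that $m'\ge m$. Once we have shown that $m=m'$, the argument applies on both sides.

As $\overline{U'}$ is not an offender on $\tilde U$, we have $[N,U']\ne1$. Since $U'$ is generated by conjugates of $Y_1$, there are $Y'=Y_\delta$ and $y\in Y'\cap U'$ with $[N,y]\ne1$. Then $y\notin Q$. Put $A=\overline{Y'U'}$. Since $N$ normalizes $Y'$ and $W'\le Y'$, we have $[N,Y'U']\le Y'\cap U$.

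Suppose that $u\in Y'U'$ and that $\bar u$ centralizes a $\bar y$-active subgroup $F$ of $\bar P$. Then $F$ normalizes $[\tilde U,u]$, and $y$ centralizes it. So $\langle\bar y^F\rangle$ centralizes $[\tilde U,u]$. Now $\bar y\notin O_2(\langle\bar y^F\rangle)$, since $O_2(F)=1\neq[F,\bar y]$. Hence $[N,u]=1$ by Lemma 6.3(2).

Thus the centralizers in $A$ of the $\bar y$-active subgroups all centralize $N$, and so do not generate $A$. Let $L$ be given by Lemma 2.2. Put $A_0=C_A(L)$ and $k=|A/A_0|$. Let $X$ be the preimage of $[\tilde U,L]$, and put $s=|X:X\cap N|$.

By the previous paragraph and (Q), $\overline{U'}\cap A_0$ centralizes $XN/W$, which has index $m/s$ in $\tilde U$. The group $\overline{U'}\cap A_0$ has order at least $m'/k$. If it is trivial, then $s\le m\le m'\le k$. Otherwise it is not an offender, so $m/s>m'/k$ and $s<k$. Hence
$$s\le k,\quad\text{with equality only if }\ \overline{U'}\cap A_0=1\ \text{ and }\ m=m'=k.\tag{8.1}$$

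The group $N$ is quadratic on $Y'$. So Lemma 2.5 gives
$$|[N,y]|\le|N/C_N(Y')|\le|Y'/C_{Y'}(N)|\le k.\tag{8.2}$$

If $L$ has prime order, then $k=2\le|[N,y]|$, and $s\ge2$ by Lemma 6.3(3). If $L$ is a component, then Proposition 7.1 and Lemma 2.8 give $|[N,y]|\ge k^2/s$. In both cases equality holds in (8.1) and throughout (8.2). Then $Y'$ and $U'$ both cover $A/A_0$, the latter with kernel $N'$. As $A_0$ centralizes $N$, the result follows. ∎

**Lemma 8.2.** *We have $|W|=q$. Moreover, $[N,u]=W'$ for all $u\in U'\setminus N'$, and $[N',u]=W$ for all $u\in U\setminus N$.*

*Proof.* Conjugate $(Y',W')$ to $(Y,W)$. By Lemma 8.1, there is a quadratic offender $B\le\Lambda$ which centralizes $W$ and satisfies $|B|=|Y/C_Y(B)|=q$. There is also $y\in Y$ with $C_B(y)=1$ and $[y,B]\le W$. Let $B_1\le B$ be a minimal offender, and let $K$ be the natural factor given by Theorem 2.7. Then
$$1\ne[y,B_1]\le W\cap[Y,K],\qquad[Y,K]\not\le W.$$

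*We claim that if a natural factor $K_1$ of $\Lambda$ centralizes some $z\in W^\#$, then $[Y,K_1]\le W$.* Let $T_z$ be as in Lemma 6.1. The group $N_{T_z}(K_1)$ fixes some $e\in[Y,K_1]$ which is not centralized by $K_1$. This is clear if $[Y,K_1]$ is irreducible, and follows from (M4) otherwise. Let $v$ be the product of the $T_z$-conjugates of $e$. Then $v\in C_Y(T_z)$ and $[v,K_1]=[e,K_1]=[Y,K_1]$. The claim follows from Lemma 6.1.

Suppose that $K_1\ne K$ is a natural factor. It centralizes $[y,B_1]$, so $[Y,K_1]\le W$. But $K$ centralizes $[Y,K_1]$, so $[Y,K]\le W$, a contradiction. Hence $K\trianglelefteq\Lambda$. As $Z\le W$, the claim also gives $C_Z(K)=1$, and so $C_Y(K)=1$. By Gaschütz's theorem, $Z\le[Y,K]C_Y(K)$. Thus $Y=[Y,K]$ is irreducible for $K$.

Suppose that $Y$ is the permutation summand for $\Lambda\cong\mathrm{Sym}(5)$. Write $[ij]$ for the vector of weight 2 supported on $\{i,j\}$. We may assume that $B_1=\langle(1\,2)\rangle$, so that $[12]\in W$. Lemma 6.1 with $z=[12]$ gives $[34],[45]\in W$. With $z=[45]$ it gives $[23]\in W$. Then $W=Y$, a contradiction.

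So $Y$ is a natural module, and $B_1$ acts as a Sylow 2-subgroup of the corresponding group $\mathrm{SL}_2$. Now
$$C_Y(B_1)=[y,B_1]\le W\le C_Y(B)\le C_Y(B_1).$$
Hence $W=C_Y(B)$ has order $q$, and $[y_1,B]=W$ for all $y_1\in Y\setminus W$. The last part of Lemma 8.1 completes the proof. ∎

In particular, $W'\le U\cap U'\le N$, and $W\le N'$. We put $\ell=W\times W'$.

### 8.2. A $\mathcal D$-pair in $Q$

**Lemma 8.3.** *The following hold:*

1. *$[z,Q]=W$ for all $z\in W'^{\#}$, and $[z,Q']=W'$ for all $z\in W^\#$; and*
2. *there is $g\in C_P(W)$ such that neither $W'^{\,g}$ nor $W'^{\,g^{-1}}$ lies in $N$.*

*Proof.* Let $Y'$ and $y$ be as in Lemma 8.1. Suppose that $W\le X\le N$, that $X\cap W'\ne1$, and that $X$ is invariant under a subgroup $F$ of $\bar P$ containing $\overline{Y'}$. Put $J=\langle\overline{Y'}^F\rangle$. By Lemma 6.3(3), $O^2(J)$ centralizes $\tilde X$. Apply Lemma 6.3(2) to a non-trivial element of $X\cap W'$. Together with Lemma 2.9, this gives $\overline{Y'}\le O_2(F)$.

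Let $z\in W'^{\#}$. Taking $F=\bar P$, we see that $\langle z^{C_P(W)}\rangle W\not\le N$. So $z^x\notin N$ for some $x\in C_P(W)$. Then $[z^x,N']=W$ by Lemma 8.2. Since $N'\le Q\trianglelefteq P$, we get $[z,Q]=W$. By symmetry, (1) holds.

Choose $g\in C_P(W)$ such that $\bar g\neq1$ has odd order and is inverted by $\bar y$. Put $X=\langle W'^{\langle g\rangle}\rangle W$. If $X\le N$, then $[X,Y']\le W'\le X$. The first paragraph then gives $\bar y\in O_2(\langle\bar g,\overline{Y'}\rangle)$, which is false. So, after replacing $g$ by a power, $W'^{\,g}\not\le N$. As $y$ normalizes $N$ and $\ell$, we also have $W'^{\,g^{-1}}\not\le N$. ∎

**Lemma 8.4.** *Suppose that $t\in Q$ is an involution which does not centralize $W'$. Then $I=NN'N'^{\,t}$ is an elementary abelian subgroup of $Q$, and $t$ inverts an $\mathcal F$-automorphism $d$ of $I$ of order 3 such that*

1. *$[I,t]\le[I,d]$; and*
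2. *$[n',t]^{d^{-1}}\in n'N$ for all $n'\in N'$.*

*Proof.* The groups $Q$ and $Q'$ normalize $\ell$. By Lemma 8.3(1), the subgroup of $\mathrm{Aut}_{\mathcal F}(\ell)$ which they generate is irreducible, and so has trivial 2-core. By Lemmas 8.3(1) and 2.5, $\mathrm{Aut}_Q(\ell)$ has order $q$ and acts regularly on each non-trivial coset of $W$. It is therefore a minimal offender, and so is $\mathrm{Aut}_{Q'}(\ell)$. By Theorem 2.7, both are Sylow 2-subgroups of one group $\mathrm{SL}_2(q)$ acting naturally on $\ell$.

This group is sharply 3-transitive on the lines of $\ell$. So it contains an element $\epsilon$ of order 3 such that $\langle\epsilon,t\rangle$ induces $\mathrm{Sym}(3)$ on $\ell$ and on the set $\{W,W',W'^{\,t}\}$.

*We extend $\epsilon$ to $D=UU'U'^{\,t}$.* Let $W_1$ be any $\mathcal F$-conjugate of $W$. There is a morphism $C_S(W_1)\to S$ which sends $W_1$ onto $W$. Let $U(W_1)$ be the preimage of $U$ under it. As $U\trianglelefteq C$ is strongly closed in $N_{\mathcal F}(W)$, this does not depend on the morphism. Consequently, a morphism $\theta$ defined on a group $X$ with $W_1\le X\le C_S(W_1)$ maps $X\cap U(W_1)$ onto $X\theta\cap U(W_1\theta)$. Comparing orders, we have
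$$U=U(W),\qquad U'=U(W'),\qquad U'^{\,t}=U(W'^{\,t}).$$
These three groups centralize $\ell$. Choose $\theta:C_S(\ell)\to S$ with $\ell\theta$ fully centralized. The conjugate of $\epsilon$ by $\theta$ extends to an automorphism of $C_S(\ell\theta)$. This permutes $U\theta$, $U'\theta$ and $U'^{\,t}\theta$. So $\epsilon$ extends to an $\mathcal F$-automorphism of $D$ which permutes $U$, $U'$ and $U'^{\,t}$.

Now $N=\{u\in U\mid[u,U']\le W'\}$ is $t$-invariant, because $[U,t]\le W\le N$. Thus $N$ is also equal to $\{u\in U\mid[u,U'^{\,t}]\le W'^{\,t}\}$. Hence $\langle\epsilon,t\rangle$ permutes $N$, $N'$ and $N'^{\,t}$ as $\mathrm{Sym}(3)$. Since $[N,N']=1$, the group $I$ is elementary abelian. It clearly lies in $Q$.

On $I$, the dihedral group $\langle t,t^\epsilon\rangle$ contains a 3-element $d$ which is inverted by $t$, is fixed-point-free on $\ell$, and satisfies $W^d=W'$ and $N^d=N'$. The element $d^3$ normalizes $N$ and centralizes $W$. It is inverted by $t$, which centralizes $N/W$. So $d^3$ centralizes $N/W$, hence $N$, and hence $I$. Thus $d$ has order 3.

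The group $C_I(d)$ is generated by the elements $nn^dn^{d^2}$ with $n\in N$. The involution $t$ multiplies such an element by $ww^dw^{d^2}=1$, where $w=[n,t]\in W$. So $t$ centralizes $C_I(d)$, which gives (1).

For (2), write $n'=n^d$ with $n\in N$, and again put $w=[n,t]$. Then $n'^{\,t}=(nw)^{d^2}$. Therefore
$$[n',t]^{d^{-1}}=n\,n'\,w^d\in n'N.\qquad∎$$

*Proof of the Main Theorem.* Suppose that Hypothesis 3.2 holds, and take $g$ as in Lemma 8.3(2). By Lemma 8.2, there is $n'\in N'$ which does not centralize $W'^{\,g}$. Likewise there is $t\in N'^{\,g}\le Q$ which does not centralize $W'$.

Apply Lemma 8.4 to $t$. Put $c=[n',t]$ and $x=c^{d^{-1}}$. Then $x\in n'N\subseteq Q$. As $N$ centralizes $U$, the element $x$ does not centralize $W'^{\,g}$. In particular $c\neq1$. By Lemmas 8.4(1) and 3.3, $\langle x,c\rangle$ is a triangle and $[x,t]=c$.

Now apply Lemma 8.4 to $x^{g^{-1}}$ and conjugate by $g$. We obtain an elementary abelian group $I_1$ which contains $N'^{\,g}$, and hence $t$. We also obtain an $\mathcal F$-automorphism $d_1$ of $I_1$ of order 3 which is inverted by $x$ and satisfies $[I_1,x]\le[I_1,d_1]$. Thus $c=[t,x]$ lies in $[I_1,d_1]$ and is centralized by $x$. By Lemma 3.3, $\langle c^{d_1},c\rangle$ is a triangle and $[c^{d_1},x]=c$.

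So $(c^{d_1},x)$ is a $\mathcal D$-pair. This contradicts Hypothesis 3.2. ∎

It remains to deduce the two corollaries.

*Proof of Corollary A.* By Theorem 3.1, $O_2(\mathcal F)=1$. So each $N_{\mathcal F}(X)$, with $X\ne1$ fully normalized, is a proper saturated subsystem and is solvable. By the Main Theorem, $\mathcal F$ contains a copy of $\mathcal D$. This copy is saturated and not solvable, so it equals $\mathcal F$. A non-solvable simple system has trivial 2-core, so the same argument gives the last statement. ∎

*Proof of Corollary B.* By Theorem 3.1, a solvable system does not involve $\mathcal D$. Suppose that $\mathcal F$ is not solvable. Choose a fully normalized subgroup $Q$ of maximal order such that $\mathcal E=N_{\mathcal F}(Q)/Q$ is not solvable.

Let $X/Q\neq1$ be fully normalized in $\mathcal E$, and let $X_0$ be a fully $\mathcal F$-normalized conjugate of $X$. By the choice of $Q$ and Theorem 3.1, $N_{\mathcal F}(X_0)$ is solvable. The system $N_{N_{\mathcal F}(Q)}(X)$ is isomorphic to a saturated subsystem of it, and has $N_{\mathcal E}(X/Q)$ as a quotient. So $N_{\mathcal E}(X/Q)$ is solvable. In particular $O_2(\mathcal E)=1$. By the Main Theorem, $\mathcal E$ contains a copy of $\mathcal D$.

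Finally, solvable systems are constrained, and so are realized by their models. Hence exotic systems involve $\mathcal D$. ∎

## References

[AKO11] M. Aschbacher, R. Kessar and B. Oliver, *Fusion systems in algebra and topology*, London Math. Soc. Lecture Note Ser. 391, 2011.

[AOV13] K. Andersen, B. Oliver and J. Ventura, Fusion systems and amalgams, *Math. Z.* 274 (2013).

[Asc11] M. Aschbacher, The generalized Fitting subsystem of a fusion system, *Mem. Amer. Math. Soc.* 209 (2011).

[Asc13] M. Aschbacher, $S_3$-free 2-fusion systems, *Proc. Edinb. Math. Soc.* 56 (2013).

[Asc16] M. Aschbacher, N-groups and fusion systems, *J. Algebra* 449 (2016).

[Bom80] E. Bombieri, Thompson's problem ($\sigma^2=3$), *Invent. Math.* 58 (1980).

[DS85] A. Delgado and B. Stellmacher, Weak $(B,N)$-pairs of rank 2, in *Groups and graphs: new results and methods*, Birkhäuser, 1985.

[GLS98] D. Gorenstein, R. Lyons and R. Solomon, *The classification of the finite simple groups, Number 3*, Amer. Math. Soc., 1998.

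[Gol74] D. Goldschmidt, 2-fusion in finite groups, *Ann. of Math.* 99 (1974).

[Gol80] D. Goldschmidt, Automorphisms of trivalent graphs, *Ann. of Math.* 111 (1980).

[Hen11] E. Henke, Minimal fusion systems with a unique maximal parabolic, *J. Algebra* 333 (2011); arXiv:1007.2159.

[KS04] H. Kurzweil and B. Stellmacher, *The theory of finite groups*, Springer, 2004.

[MS08] U. Meierfrankenfeld and B. Stellmacher, Nearly quadratic modules, *J. Algebra* 319 (2008).

[MS12] U. Meierfrankenfeld and B. Stellmacher, The general FF-module theorem, *J. Algebra* 351 (2012).

[MSS16] U. Meierfrankenfeld, B. Stellmacher and G. Stroth, The local structure theorem for finite groups with a large $p$-subgroup, *Mem. Amer. Math. Soc.* 242 (2016).

[OS09] S. Onofrei and R. Stancu, A characteristic subgroup for fusion systems, *J. Algebra* 322 (2009); arXiv:0811.3666.

[Rob07] G. R. Robinson, Amalgams, blocks, weights, fusion systems and finite simple groups, *J. Algebra* 314 (2007).

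[Ste96] B. Stellmacher, A characteristic subgroup of $\Sigma_4$-free groups, *Israel J. Math.* 94 (1996).

[Ste97] B. Stellmacher, An application of the amalgam method: the 2-local structure of N-groups of characteristic 2 type, *J. Algebra* 190 (1997).

[Tho68] J. G. Thompson, Nonsolvable finite groups all of whose local subgroups are solvable, *Bull. Amer. Math. Soc.* 74 (1968).

[vB22] M. van Beek, Rank 2 amalgams and fusion systems, arXiv preprint, 2022.
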